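# Eleventh-canonical birationality of threefolds with positive geometric genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a complex projective threefold of general type with canonical singularities and $p_g(X)>0$. We prove that the $m$-canonical map of $X$ is birational for every $m\ge 11$, unless the canonical model of $X$ is a hypersurface of degree $28$ in $\mathbb P(1,3,4,5,14)$. Both the bound and the exception are optimal.

## 1. Introduction

Let $X$ be a complex projective threefold of general type with canonical singularities. Write $P_m$ for its plurigenera, $q$ for its irregularity, and $\varphi_m$ for its $m$-canonical map.

It is known that $\varphi_m$ is birational for $m\ge8$ if $p_g\ge2$ [Ch], and for $m\ge11$ if $P_2\ge2$ [CC]. For $p_g=1$, Chen–Chen proved birationality for $m\ge18$ [CC]. Chen–Hu–Penegini lowered this to $17$ and conjectured $14$ [CHP]. The bound $14$ was proved by Chen–Zuo when $\chi(\mathcal O_X)\le0$ [CZ], by Hu–Yan when $P_3\ge2$ [HY], and by Yu for all threefolds with $p_g>0$ [Yu]. It is attained by $X_{28}\subset\mathbb P(1,3,4,5,14)$. Bie–Du–Yu showed that $p_g>0$ implies $\operatorname{vol}(X)\ge1/30$, with equality exactly for these hypersurfaces [BDY].

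We show that outside this one family the bound drops from $14$ to $11$.

**Theorem 1.1.** *Let $X$ be a complex projective threefold of general type with canonical singularities and $p_g(X)>0$. Then $\varphi_m$ is birational for every $m\ge11$, unless the canonical ring of $X$ is*
$$\mathbb C[x_1,x_3,x_4,x_5,x_{14}]\big/\big(x_{14}^2-F_{28}(x_1,x_3,x_4,x_5)\big),\qquad \deg x_i=i. \tag{1.1}$$

For the ring (1.1), $\varphi_m$ has degree two for $5\le m\le13$ and is birational for $m\ge14$. So Theorem 1.1 contains Yu's theorem. The number $11$ is optimal, because $X_{22}\subset\mathbb P(1,2,3,4,11)$ has $p_g=1$ and nonbirational $\varphi_{10}$ [CC, Example 1.9].

**Corollary 1.2.** *For $X$ as in Theorem 1.1, the following are equivalent:*

1. *$\varphi_m$ is not birational for some $m\ge11$;*
2. *$\varphi_{11}$, $\varphi_{12}$ and $\varphi_{13}$ all have degree two;*
3. *the canonical ring has the form (1.1);*
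4. *$\operatorname{vol}(X)=1/30$.*

*In particular, the least $m$ for which $\varphi_m$ is birational is never $12$ or $13$.*

Here (1)⇒(3) is Theorem 1.1, (4)⇒(3) is [BDY, Theorem 1.2], and (3) immediately implies the other statements.

**Method.** The proof uses neither Yu's theorem nor computer calculation. The main case is $h^{2,0}>0$. From [Yu] and [BDY2] we take the vector field attached to a two-form, the notion of a visible divisor, the polar square, and the idea of producing an odd section as a Jacobian. The restriction arguments follow [CZ], [CC] and [CHP].

The main new tool is a nef divisor $H\ge K_X$, constructed on a $\mathbb P^1$-bundle over the canonical model. Adjoint forms of $H$ need not give pluricanonical sections of low degree. They are, however, sums of derivatives of such sections, just as quasimodular forms are sums of derivatives of modular forms [KZ]. Measured by $H$, the three basic functions of [Yu] have weights $3,4,5$ instead of $4,6,6$.

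## 2. Preliminaries

If $P_2\ge2$, then $\varphi_{11}$ is birational [CC, Theorem 1.8]. If $q>0$, then $\varphi_5$ is birational [CCCJ]. When $p_g>0$, birationality of $\varphi_m$ implies that of $\varphi_{m+1}$. We therefore **assume throughout that**
$$q=0,\qquad P_1=P_2=1,\qquad \varphi_{11}\text{ is not birational},$$
and we must prove (1.1).

Let $Z$ be the canonical model and $s$ a nonzero canonical form. Let $Q$ denote the ample $\mathbb Q$-Cartier divisor $\operatorname{div}_Z(s)$, and also its pullback to any higher model. Put
$$A_m=s^{-m}H^0(mK_Z),\qquad L_m=\mathbb C(A_m),\qquad A=\bigcup_m A_m .$$
Then $A$ is the coordinate ring of the normal affine variety $U=Z\setminus\operatorname{Supp}Q$. Our assumptions give $A_2=\mathbb C$ and $L_{11}\ne\mathbb C(X)$. We write $D\succeq D'$ if $D-D'$ is numerically equivalent to an effective $\mathbb Q$-divisor.

Let $F$ be a general fibre of a fibration from a smooth model of $X$ onto $\mathbb P^1$, and let $\sigma:F\to F_0$ be its minimal model. We quote three results.

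- **(S1)** If $Q\succeq\mu F$ with $\mu>0$, then $Q|_F\succeq\frac{\mu}{1+\mu}\sigma^*K_{F_0}$ [CCJ, Corollary 2.3].
- **(S2)** If $(K_{F_0}^2,p_g(F_0))\neq(1,2)$, then $\sigma^*K_{F_0}\cdot C\ge2$ for every curve $C$ through a very general point [CC, Lemma 2.5].
- **(S3)** Let $N$ be a nef $\mathbb Q$-divisor on $F$ with $N^2>8$. If $|K_F+\lceil N\rceil|$ is not birational, some curve $C$ through a very general point satisfies $N\cdot C\le 4/(1+\sqrt{1-8/N^2})$ [La].

### Weights and adjoint forms

Let $V$ be a smooth projective variety with an effective nef and big $\mathbb Q$-divisor $H$. For a prime divisor $E$ over $V$, let $h_E$ be the coefficient of $E$ in the pullback of $H$. For a rational top form $\varpi$, put $a_E(\varpi)=1+\operatorname{ord}_E\varpi$.

A rational function $g$ has **weight $\le a$** if $\operatorname{div}g+aH\ge0$. A top form $\varpi$ is **$n$-adjoint** if
$$a_E(\varpi)+nh_E>0\quad\text{for every }E\text{ over }V.$$
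If $H$ has simple normal crossing support, the $n$-adjoint forms are the sections of $K_V+\lceil nH\rceil$. On a general fibre of a map, these notions refer to the restriction of $H$.

We use two standard estimates.

- **(L1)** $a_E(g\,d\log g_1\wedge\dots\wedge d\log g_{\dim V})\ge\operatorname{ord}_Eg$.
- **(L2)** Let $D$ be a smooth prime divisor on a smooth variety $M$. Let $\varpi$ be the pullback, under a dominant generically finite rational map $V\dashrightarrow M$, of a top form whose only pole is a simple pole along $D$. If $E$ has a centre on $M$ different from $D$, then $a_E(\varpi)>0$. This holds because $(M,D)$ is plt.

**Lemma 2.1.** *Let $g$ be nonconstant of weight $\le a$, with $a\in\mathbb N$. Let $G=\{g=c\}$ be a general fibre, possibly disconnected, and let $n>0$. Every $n$-adjoint form on $G$ equals $(\varpi/dg)|_G$ for some $(n+a)$-adjoint form $\varpi$ on $V$.*

*Proof.* Pass to a log resolution on which $g$ is a morphism. By Kawamata–Viehweg vanishing, $H^0(K_V+\lceil nH\rceil+G)\to H^0(K_G+\lceil nH|_G\rceil)$ is surjective. Multiply a lift by $g-c$. ∎

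## 3. Consequences of nonbirationality

In this section $H$ is a nef $\mathbb Q$-divisor on a smooth model $W$ of $X$, with $Q\le H\le2Q$. Thus all functions in $A$ are regular at $E$ when $h_E=0$. We fix $t\in A\cap L_{11}$, nonconstant of weight $\le3$, such that $\mathbb C(t)$ is algebraically closed in $\mathbb C(X)$. Let $F$ be a general fibre of $t$.

For $\varepsilon\in\{1,2\}$, we call $(H,\varepsilon)$ **admissible** if the following hold.

- **(A1)** If $n\ge1$ is an integer and $\varpi$ is $n$-adjoint, then $\varpi/s$ has weight $\le n+\varepsilon$.
- **(A2)** If $\varpi$ is $(11-\varepsilon)$-adjoint, then $\varpi/s\in L_{11}$.

The pair $(Q,1)$ is admissible, because an $n$-adjoint form for $Q$ lies in $sA_{n+1}$.

**Lemma 3.1.** *Let $(H,\varepsilon)$ be admissible. Let $C$ be a general connected fibre of a fibration of a smooth model of $F$ over a curve, and put $\xi=H\cdot C$. Assume one of the following.*

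*(i) $aH\succeq F$ and $bH|_F\succeq C$, with $a+2b<9$. In this case put $\gamma=a+b$.*

*(ii) There are $g_0,g_1\in L_{11}$ of weight $\le\gamma$, where $\gamma<9$ is an integer, both vanishing simply along $F$, such that $(g_1/g_0)|_F$ is nonconstant and $C$ is a component of its general fibre.*

*Put $c=\varepsilon+\gamma$. Then $(11-c)\xi\le2$ and $c\ge13/2$. If $c=13/2$, then $\xi=4/9$.*

*Proof.* Let $m>c$ be an integer and put $n=m-\varepsilon$. We first show that the $n$-adjoint forms cut out on $C$ a system containing some $|K_C+D_m|$ with $\deg D_m\ge(m-c)\xi$. We pass to log resolutions as needed.

In case (i), write $aH\equiv F+\Delta_1$ and $bH|_F\equiv C+\Delta_2$ with $\Delta_i\ge0$. By vanishing, $|K_W+\lceil nH-\Delta_1\rceil|$ restricts onto
$$|K_F+\lceil N\rceil|,\qquad N=(nH-\Delta_1)|_F\equiv(n-a)H|_F. \tag{3.1}$$
In the same way, $|K_F+\lceil N-\Delta_2\rceil|$ restricts onto $|K_C+\lceil (N-\Delta_2)|_C\rceil|$.

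In case (ii), resolve $g_0/g_1$ and let $S$ be its zero divisor. Then $S$ is nef and $\operatorname{div}g_0+\gamma H\ge F+S$. Multiplication by $g_0$ sends sections of $K_W+\lceil(n-\gamma)H\rceil+S+F$ to $n$-adjoint forms. Apply vanishing twice, restricting first to $F$ and then to a general member of the pencil on $F$.

For $m=11$, the restriction is surjective onto two general fibres at once in case (i), since $a+2b<9\le n$. In case (ii) it is surjective onto all components of a general member at once. Since $t$ and $g_1/g_0$ lie in $L_{11}$, the map $\varphi_{11}$ would be birational if $(11-c)\xi>2$. Hence $(11-c)\xi\le2$.

Now suppose $c\le13/2$. The curve $C$ has genus at least two, and $|K_C+D_m|$ is free when $\deg D_m\ge2$. By (A1),
$$m\xi\ge2+\lceil(m-\tfrac{13}2)\xi\rceil\qquad\text{whenever }(m-\tfrac{13}2)\xi>1.$$
Large $m$ gives $\xi\ge4/13$. Then $m=10,12,9$ give successively $\xi\ge2/5$, $\xi\ge5/12$ and $\xi\ge4/9$. Together with $(11-c)\xi\le2$, this forces $c=13/2$ and $\xi=4/9$. ∎

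**Corollary 3.2.** *Let $(H,\varepsilon)$ be admissible, and let $e$ be an integer with $\varepsilon+e\le6$. If a $j$-dimensional subspace of $L_{11}$ consists of functions of weight $\le e$ vanishing on $F$, then $eH\succeq jF$.*

*Proof.* Filter the subspace by the order of vanishing along $F$. Suppose a graded piece has dimension at least two. Dividing by a power of $t-t(F)$, we obtain case (ii) with $c\le6$, which is impossible. So some nonzero element vanishes to order at least $j$. ∎

Now fix also $r\in A\cap L_{11}$ of weight $\le4$, algebraically independent of $t$. Let $B$ be the algebraic closure of $\mathbb C(t,r)$ in $\mathbb C(X)$. Let $\Gamma$ be a component of a general fibre of $(t,r)$ on a resolution.

**Lemma 3.3.** *Assume that $\varpi/s\in L_{11}$ for every $8$-adjoint form $\varpi$. Then $L_{11}$ is the fixed field of an involution $\iota$ that acts on $\Gamma$ as the hyperelliptic involution, and $\iota^*s=-s$. Moreover $L_{11}=B(y)$, where the poles of $y|_\Gamma$ are the points of $\operatorname{Supp}Q|_\Gamma$. The invariant ring $A^+=A^\iota$ is contained in $B[y]$.*

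*Proof.* Apply Lemma 2.1 to $t$ and then to $r$. The $8$-adjoint forms restrict onto $\bigoplus H^0(K_\Gamma+D)$, where $D=\lceil H|_\Gamma\rceil>0$ and the sum is over the components of a general fibre of $(t,r)$. So $\varphi_{11}$ separates these components, and on each of them it is at least as fine as the canonical map. Since $\varphi_{11}$ is not birational, it has degree two and its involution is hyperelliptic on $\Gamma$. The form $s/(dt\wedge dr)$ is holomorphic on $\Gamma$, so $\iota^*s=-s$.

The system $|K_\Gamma+D|$ factors through $\Gamma/\iota$. Hence either $\deg D=1$ or $D$ is a hyperelliptic fibre. The support of $D$ is that of $Q|_\Gamma$, which is $\iota$-invariant, so it is a single $\iota$-orbit. This orbit defines a $B$-rational point of the genus-zero curve with function field $L_{11}/B$. Take $y$ with a simple pole there and no other pole. ∎

Suppose that $(H,\varepsilon)$ is admissible. Then Lemma 3.3 applies, and (A2) and Lemma 2.1 give:

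> **(∗)** All $(11-\varepsilon)$-adjoint forms on $X$, and all $(8-\varepsilon)$-adjoint forms on $F$, are anti-invariant under $\iota$.

In particular this holds for $9$-adjoint forms on $X$ and $6$-adjoint forms on $F$. Restricting once more, $K_\Gamma+\lceil(4-\varepsilon)H|_\Gamma\rceil$ is not very ample. Therefore
$$H\cdot\Gamma\le\frac{2}{4-\varepsilon}. \tag{3.2}$$

The next lemma is a variant of the coordinate-factor argument of [Yu, Lemma 3.14].

**Lemma 3.4.** *Let $(H,\varepsilon)$ be admissible, and let $z\in A^+$ have weight $\le5$ and degree one in $y$. Then $A^+\subset\mathcal O[z]$, where $\mathcal O$ is the integral closure of $\mathbb C(t)[r]$ in $B$.*

*Proof.* We know that $A^+\subset B[z]$. Let $B_F$ be the base of the Stein factorization of $r|_F$, so that $F/\iota$ is birational to $B_F\times\mathbb A^1_z$. If the claim fails, some $g\in A^+$ has a pole along $\{p\}\times\mathbb A^1$, where $r(p)\ne\infty$. Choose a one-form $\beta$ on $B_F$ with exactly two poles, both simple, one at $p$ and the other at a pole of $r$.

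Let $E$ be a divisor over $F$. By (L1), $a_E(\beta\wedge dz)\ge-5h_E$. If $h_E=0$, then $r,z,g$ are regular at $E$, so $a_E(\beta\wedge dz)>0$ by (L2). Thus the invariant form $\beta\wedge dz$ is $6$-adjoint, contrary to (∗). ∎

**Lemma 3.5.** *If $A^+=\mathbb C[t,r,y]$, then $A=A^+\oplus A^+w$, where $w=(dt\wedge dr\wedge dy)/s$. The zeros of $w$ in $U$ are fixed by $\iota$.*

*Proof.* Since $A$ is normal and $A^+$ is factorial, $A=A^+[w_0]$ with $w_0^2\in A^+$ squarefree. Both $s$ and $dt\wedge dr\wedge dy/w_0$ are anti-invariant generators of $\omega_U$. Their ratio is a unit of $A^+$, hence a constant. ∎

## 4. The case $h^{2,0}=0$

Here $\chi(\mathcal O_X)=0$, and we use $(H,\varepsilon)=(Q,1)$. Put $V=\operatorname{vol}(X)$.

### Step 1. Baskets

Let $\{(b_i,r_i)\}$ be the basket of a terminal minimal model $Y$, with $0<b_i\le r_i/2$ and $\gcd(b_i,r_i)=1$. Put $\Sigma=\sum b_i$. With $\chi=0$ and $P_2=1$, Reid's plurigenus formula [Re] gives
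$$V=2-\Sigma+\sum_i\frac{b_i^2}{r_i},$$
$$P_{m+1}-P_m=m^2-\binom m2\Sigma+\sum_i\sum_{j\ge1}\max(0,mb_i-jr_i)\qquad(m\ge2).$$
Since $V>0$, we have $\Sigma\le3$ and $P_3=5-\Sigma\ge2$. If $\Sigma\le2$, then $P_4\ge6$ and $P_5\ge10$.

If $\Sigma=3$, then $\sum b_i^2/r_i>1$. The solutions $\{(1,2),(1,2),(1,n)\}$, $\{(1,2),(2,5)\}$ and $\{(3,7)\}$ have $P_4\ge4$ and $P_5\ge6$. The other solutions have $P_3=2$ and $P_4=3$. They are listed below, where $I$ is the Cartier index of $K_Y$.

| Basket | $V$ | $I$ | $P_5$ |
|---|---|---|---|
| $(1,3),(2,5)$ | $2/15$ | 15 | 5 |
| $(1,2),(1,3),(1,3)$ | $1/6$ | 6 | 5 |
| $(3,8)$ | $1/8$ | 8 | 5 |
| $(1,2),(1,3),(1,4)$ | $1/12$ | 12 | 4 |
| $(1,2),(2,7)$ | $1/14$ | 14 | 4 |
| $(1,4),(2,5)$ | $1/20$ | 20 | 4 |
| $(1,2),(1,3),(1,5)$ | $1/30$ | 30 | 4 |

In the row with $V=1/20$, the formula gives $P_{10}=14$.

For a prime divisor $T$ on $Z$, the number $IK_Z^2T$ is a positive integer. Indeed, $IK_Y$ is a difference of very ample divisors that avoid the finitely many singular points of $Y$ (see [Yu, Lemma 3.12]).

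### Step 2. The functions $t$ and $r$

Take a nonconstant function in $A_3$. Its Stein base is $\mathbb P^1$, because $q=0$. Let $t$ be a coordinate on this line whose pole is a pole of that function. Then $t\in A_3$, and $\mathbb C(t)$ is algebraically closed in $\mathbb C(X)$. We claim that
$$2Q\not\succeq F. \tag{4.1}$$

Suppose that $2Q\succeq F$, and put $D=Q|_F$. By (S1), $3D\succeq\sigma^*K_{F_0}$. If $(K_{F_0}^2,p_g(F_0))=(1,2)$, the canonical pencil satisfies Lemma 3.1(i) with $(a,b)=(2,3)$ and $c=6$, which is impossible.

Otherwise (S2) gives $D\cdot C\ge2/3$ for all curves $C$ through a very general point. If $A_5\not\subset\mathbb C(t)$, then $5D$ dominates a moving curve, so $D^2\ge2/15$. If $A_5\subset\mathbb C(t)$, then $P_5\ge4$ gives $5Q\succeq3F$, and (S1) gives $D^2\ge9/64$. In both cases the divisor $N\equiv8D$ of (3.1), with $n=10$, satisfies $N^2>8$ and $N\cdot C>4$. By (S3), $\varphi_{11}$ is birational. This contradiction proves (4.1).

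Since $P_4\ge3$, it follows that there is $r\in A_4\setminus\mathbb C(t)$. All of Section 3 now applies. We have $B=\mathbb C(t,r)$, since otherwise Lemma 3.1(i) would hold for $\Gamma$ with $(a,b)=(3,2)$ and $c=6$.

### Step 3. The fifth plurigenus

Write $P_5=d_1+d_2+d_3$, where $d_1$ is the dimension of the kernel of $A_5\to A_5|_F$, $d_2$ is that of the kernel of $A_5|_F\to A_5|_\Gamma$, and $d_3=\dim A_5|_\Gamma$.

Corollary 3.2 gives $5Q\succeq d_1F$, so $d_1\le2$ by (4.1). By (3.2), elements of $A_5$ have degree at most $10/3$ on $\Gamma$. So they have degree at most one in $y$, and $d_3\le2$.

Suppose two elements of the second kernel have a ratio outside $\mathbb C(r)$. Then, on a higher model and up to linear equivalence, $5Q|_F\ge\Gamma+C_1$, with $\Gamma$ general, $C_1$ free and $C_1\cdot\Gamma\ge2$. By vanishing, $|K_F+\lceil2Q|_F\rceil+C_1+\Gamma|$ embeds $\Gamma$. So the $7$-adjoint forms on $F$ embed $\Gamma$, contrary to (∗). Hence all these ratios lie in $\mathbb C(r)$, and $5Q|_F\succeq d_2\Gamma$.

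If $d_2\ge2$, Lemma 3.1 forces $d_2=2$, $d_1\le1$ and $Q\cdot\Gamma=4/9$. Thus $P_5\le5$ in every case, and the basket is in the table. Since $IQ\cdot\Gamma\in\mathbb Z$ and $9\nmid I$, we conclude that $d_2\le1$.

Suppose $V=2/15$. Then $d_1=d_3=2$, so (3.1) applies with $N\equiv\frac{15}2Q|_F$. Since $t\notin A_2$, its polar divisor on $Z$ has a component of multiplicity at least three. Hence $Q^2F\ge3/15$ and $N^2>9$. The space $A_5|_F$ defines a generically finite map, so a curve $C$ through a very general point has $5Q\cdot C\ge2$, that is, $N\cdot C\ge3$. This contradicts (S3).

In the other rows $IV=1$, so $\operatorname{div}_Z(s)$ is a reduced prime divisor $T$. The polar divisor of $t$ on $Z$ is $3T$, so $5Q\not\succeq2F$ and $d_1\le1$. Therefore $P_5=4$ and $d_3=2$. Choose $z\in A_5$ of degree one in $y$.

By Lemma 3.4, $A^+\subset\mathbb C(t)[r,z]$. Suppose an element of $A^+$ has a pole along the plane $t=t_0$ in $\mathbb A^3_{t,r,z}$. Then $d\log(t-t_0)\wedge dr\wedge dz$ is $10$-adjoint by (L1) and (L2), contrary to (∗). Hence, by Lemma 3.5,
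$$A^+=\mathbb C[t,r,z],\qquad A=A^+\oplus A^+w,\qquad ws=dt\wedge dr\wedge dz.$$

### Step 4. The valuation $T$

Put $\deg=-\operatorname{ord}_T$, so that $A_m=\{g\in A:\deg g\le m\}$. The degrees of $t,r,z$ are $3,4,5$. Also $\deg w\ge12$, because $w\notin L_{11}$. Writing $A_m^+=A_m\cap A^+$, we have $A_m=A_m^+\oplus wA^+_{m-\deg w}$, and so
$$V=\lim_{m\to\infty}12\dim A_m^+/m^3.$$

Put $u_0=t/r$, $u_1=tu_0^3$ and $u_2=zu_0^5$. These are birational coordinates for $L_{11}$, with orders $1,0,0$ along $T$. Thus $T$ is unramified over $L_{11}$, and its centre on $M=\mathbb A^1\times\mathbb G_m^2$ lies in $D=\{u_0=0\}$. We identify $D$ with the torus of $\mathbb P(3,4,5)$. Since
$$ws=\pm u_0^{-12}u_1\,d\log u_0\wedge du_1\wedge du_2,$$
the log discrepancy of $T$ with respect to $(M,D)$ is $14-\deg w\le2$.

Let $S_n$ be the space of weighted forms of degree $n$ in $t,r,z$, so $\dim S_n\sim n^2/120$. If $g\in A^+$ has weighted degree $n$ and top form $g_n$, then $\psi=u_0^ng$ is regular on $M$. Its restriction to $D$ is given by $g_n$, and $\deg g=n-\operatorname{ord}_T\psi$.

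Suppose that the centre of $T$ is not $D$. Then some nonzero form $G\in S_k$ vanishes on the centre, so $\deg G\le k-1$. The space $A_m^+$ contains all $S_n$ with $n\le m$, and the subspaces $G^jS_{m-j(k-1)}\subset S_{m+j}$ for $j\ge1$. Hence $V\ge\frac1{30}(1+\frac1{k-1})>\frac1{30}$. By the table,
$$V\in\{1/12,\ 1/14,\ 1/20\}.$$

*If the centre is a curve,* take $G$ to be its irreducible equation. It is not a monomial, so $k\ge8$. Let $G^j$ exactly divide $g_n$. If $j=0$, then $\operatorname{ord}_T\psi=0$. If $j>0$, inversion of adjunction shows that $(M,D+\frac1j\operatorname{div}\psi)$ is log canonical at the generic point of the centre, so $\operatorname{ord}_T\psi\le2j$. Thus a top form of degree $m+i$ of an element of $A_m^+$ is divisible by $G^{\lceil i/2\rceil}$, with quotient of degree at most $m-3i$. Counting top forms gives $V\le\frac1{30}(1+\frac13)<\frac1{20}$, a contradiction.

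*If the centre is a point $p$,* then $T$ has log discrepancy at most three over the smooth threefold $M$. So $T$ is the exceptional divisor of the blowup of $p$, and $\operatorname{ord}_T\psi\le\operatorname{mult}_pg_n$. There is an irreducible curve $r^2=c\,tz$ of degree eight through $p$, and it is smooth at $p$. Remove its powers from $g_n$ and apply Bézout's theorem on $\mathbb P(3,4,5)$. This gives $\operatorname{mult}_pg_n\le8n/60$, hence $\deg g\ge13n/15$.

It follows that $V\le\frac1{30}(15/13)^3<\frac1{14}$. So $V=1/20$ and $P_{10}=14$. But $A_{10}=A_{10}^+$ lies in the $14$-dimensional space $\bigoplus_{n\le11}S_n$, and it does not contain $t^2z$. This is again a contradiction.

So the centre is $D$. Then $\deg$ is the weighted degree on $A^+$, and $\deg w=14$. The canonical ring is generated by $s,\ ts^3,\ rs^4,\ zs^5,\ ws^{14}$ and has the form (1.1).

## 5. The divisor attached to a two-form

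For the rest of the paper, let $\alpha\neq0$ be a holomorphic two-form on a smooth model of $X$. We shall derive a contradiction. Define a rational vector field $v$ by $v\lrcorner s=\alpha$, and write $g'=v(g)$.

### 5.1. Charts and visible divisors

Let $e$ generate some $\omega_Z^{[N]}$ on an affine open set, and put $f=(s^N/e)^{1/N}$. We call the normalization $\operatorname{Spec}O$ of this open set in $\mathbb C(X)(f)$ a **chart**. It is étale over the Gorenstein locus $Z^0$, whose complement in $Z$ is finite. Near a point of $Z^0$ we may take $N=1$.

The vector field $\delta=fv$ is regular in codimension one on a chart, so it preserves $O$. Put
$$\lambda=\delta f/f=f'.$$
The formula $(g/f^m)'=(f\delta g-mg\,\delta f)/f^{m+2}$ shows that $v(A_m)\subset A_{m+2}$.

A prime divisor $E$ over $X$ is **visible** if $\alpha|_E\ne0$. Divisors exceptional over $Z$ are uniruled [HM], so every visible divisor is a divisor on $Z$. A prime divisor on $Z$ is invisible exactly when $\delta$ is tangent to it. Since $Q$ is big, it pairs positively with $\alpha\wedge\bar\alpha$. Hence $Q$ has a visible component.

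Let $T$ be a visible component of $Q$, of multiplicity $\ell$. Since $\alpha$ is closed, there are analytic coordinates at a general point of $T$ with
$$\alpha=dx_1\wedge dx_2,\qquad s=\rho^\ell\, d\rho\wedge dx_1\wedge dx_2,\qquad v=\rho^{-\ell}\partial_\rho \tag{5.1}$$
(see [Yu, Lemma 3.7]).

**Lemma 5.1.** *If $g\in\mathbb C(X)^*$ has no visible zero or pole in $U$, then $\operatorname{ord}_Tg=0$ for every visible component $T$ of $Q$.*

*Proof.* We have $g'/g=f^{-1}\delta g/g$. The factor $\delta g/g$ has poles only along visible components of $Q$, and these are simple. Hence $g'/g\in A_2=\mathbb C$. If $\operatorname{ord}_Tg\ne0$, then (5.1) shows that $g'/g$ has a pole along $T$. ∎

The function in the next lemma is the polar square of [Yu, Proposition 3.5], written as a Schwarzian derivative.

**Lemma 5.2.** *There is $t\in A_4$ such that, in every chart,*
$$t=f^{-2}\big(\delta\lambda-\tfrac12\lambda^2+\kappa\big)\qquad\text{with }\kappa\in O. \tag{5.2}$$
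*It has the following properties.*

*(a) Along an invisible component of $\operatorname{div}_Z(s)$ of multiplicity $\ell$, the function $t^{(i)}$ has pole order at most $(i+2)\ell$.*

*(b) Along a visible component of multiplicity $\ell$, the function $t^{(i)}$ has pole order exactly $(i+2)(\ell+1)$, and $J=(dt\wedge dt'\wedge dt'')/s$ has pole order at most $10\ell+5$.*

*(c) $\mathbb C(t)$ is algebraically closed in $\mathbb C(X)$, and $t,t'$ are algebraically independent.*

*Proof.* Replace $f$ by $f/g$, where $g$ is a unit, and put $k=\delta g/g$. Then $f^{-2}(\delta\lambda-\frac12\lambda^2)$ changes by $f^{-2}(\frac12k^2-\delta k)$. After multiplication by $s^2$, these differences form a cocycle with values in $\omega_{Z^0}^{2}$. The sheaf $\omega_Z^{[2]}$ is Cohen–Macaulay [KM, Corollary 5.25], so
$$H^1(Z^0,\omega^2_{Z^0})=H^1(Z,\omega_Z^{[2]})=0$$
by vanishing. This gives $t$ satisfying (5.2) over $Z^0$, and hence in all charts by normality. Since $f^4t=f\delta^2f-\frac32(\delta f)^2+\kappa f^2$, we have $t\in A_4$.

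Give $\delta^j\lambda$ degree $j+1$. By induction on $i$,
$$f^{i+2}t^{(i)}\ \text{ is a polynomial over }O\text{ in }\lambda,\delta\lambda,\dots\text{ of degree }\le i+2. \tag{5.3}$$
Along an invisible component $\lambda$ is regular, which proves (a).

In the coordinates (5.1) we may use $f=\rho^\ell$ and $\delta=\partial_\rho$. Then $t=\rho^{-2\ell-2}(-\ell-\ell^2/2+\rho^2\kappa)$, with $\kappa$ holomorphic. Hence
$$t^{(i)}=\rho^{-(i+2)(\ell+1)}\big(c_i+c_i'\,\kappa_0(x_1,x_2)\rho^2+O(\rho^3)\big),$$
with constants $c_i\ne0$ and $c_i'$. Remove the displayed powers of $\rho$ from the rows of the Jacobian matrix of $t,t',t''$. The $\rho$-column then has order $-1$. The other two columns are divisible by $\rho^2$, and their coefficients of $\rho^2$ are proportional. So the remaining determinant has order at least four, and $\operatorname{ord}_TJ\ge-9(\ell+1)+4-\ell$. This proves (b).

Since $q=0$, the algebraic closure of $\mathbb C(t)$ in $\mathbb C(X)$ is a field $\mathbb C(t_1)$. Fix a visible component $T$. It maps to a pole of $t$ on the $t_1$-line, which we take to be $t_1=\infty$. Then $t_1\in A$. If an element of $A\cap\mathbb C(t_1)$ had a pole at $t_1=a$, then $t_1-a$ would be a unit of $A$ with a pole along $T$, contrary to Lemma 5.1. Thus $A\cap\mathbb C(t_1)=\mathbb C[t_1]$.

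In particular $t$ is a polynomial in $t_1$. It has degree one, since otherwise $t_1\in A_2$. Finally $t'\notin\mathbb C[t]$, because its pole order $3(\ell+1)$ along $T$ is not a multiple of $2(\ell+1)$. This proves (c). ∎

### 5.2. The divisor $H$

Put
$$r=t',\qquad z=t''+6t^2.$$

**Proposition 5.3.** *There is a nef $\mathbb Q$-divisor $H$ on a model of $X$, with $Q\le H\le2Q$, whose coefficients are*
$$h_E=\operatorname{ord}_Ef+\max(0,-\operatorname{ord}_E\lambda),$$
*computed in a chart containing the centre of $E$. The functions $t,r,z$ have weights at most $3,4,5$ respectively, and $(H,2)$ is admissible. The involution of Lemma 3.3 satisfies $\iota^*\alpha=-\alpha$.*

*Proof.* **Construction.** Let $u$ be a new variable, and in each chart put $\vartheta=fu-\lambda$. Choose finitely many charts covering $Z$. Let $Z'$ be the normalization of $Z$ in a finite Galois extension containing all their functions $f$.

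On an overlap we have $f=gf_1$, where $g$ is a unit, and
$$\vartheta=g\vartheta_1-\delta_1g.$$
Here $\delta_1g$ is regular, because a power of $g$ is a unit on the overlap in $Z$. So the $\vartheta$ are fibre coordinates on a $\mathbb P^1$-bundle $P'\to Z'$, with a section $D_\infty=\{\vartheta=\infty\}$.

Put $\zeta=Q+D_\infty$ on $P'$. Near $D_\infty$ it has local equations $f/\vartheta$, whose transition functions equal $1$ on $D_\infty$. So $\zeta|_{D_\infty}$ is trivial. Since $Q$ is nef, $\zeta$ is nef. It is big, since $\zeta^4\ge\zeta\cdot Q^3>0$.

The Galois group multiplies $f$ and $\vartheta$ by roots of unity. So $\zeta$ descends to a nef and big $\mathbb Q$-Cartier divisor on the quotient $P$ of $P'$. The function field of $P$ is $\mathbb C(X)(u)$, and over $Z_{\rm reg}$ it is a $\mathbb P^1$-bundle with fibre coordinate $\vartheta$.

For $c\in\mathbb C$, resolve the rational section $u=c$ and let $H$ be the pullback of $\zeta$. Since $cf$ is regular, $H$ has the stated coefficients, independently of $c$. It is nef, and $H\le2Q$ because $f\lambda\in O$.

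**A derivation.** Let $\mathcal A_m$ be the space of $\Phi\in\mathbb C(X)[u]$ of degree $\le m$ such that $f^m\Phi\in O[\vartheta]$ in every chart. By normality it suffices to check this over $Z_{\rm reg}$. We have $A_m\subset\mathcal A_m$. For $\Phi\in\mathcal A_m$ and $c\in\mathbb C$, the function $\Phi(c)$ has weight $\le m$ with respect to $H$.

Put $\mathcal V=v+(t-\frac12u^2)\partial_u$. By (5.2), $f\mathcal V(\vartheta)=\kappa-\frac12\vartheta^2$, so $f\mathcal V$ preserves $O[\vartheta]$. For $\Phi\in\mathcal A_m$ define
$$\mathcal D\Phi=\mathcal V\Phi+mu\Phi.$$
If $G=f^m\Phi$, then $f^{m+1}\mathcal D\Phi=f\mathcal VG+m\vartheta G$. Hence $\mathcal D$ maps $\mathcal A_m$ to $\mathcal A_{m+1}$. Starting from $1\in\mathcal A_1$, we obtain
$$\mathcal D1=u,\qquad\mathcal D^21=t+\tfrac32u^2,\qquad\mathcal D^31=r+6tu+3u^3,\qquad(\mathcal D^41)(0)=z.$$
This proves the assertion about weights.

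If $\Phi\in\mathcal A_m$ has leading term $gu^k$ with $k<m$, then $g\in A_{m-k}$. Regarding $g$ as an element of $\mathcal A_{m-k}$, the leading term of $\mathcal D^kg\in\mathcal A_m$ is $\prod_{i=0}^{k-1}(m-k+i/2)\cdot gu^k$. By induction on $k$,
$$\Phi=\sum_{j=0}^k\mathcal D^jg_j,\qquad g_j\in A_{m-j}. \tag{5.4}$$

**Lifting.** Let $\phi s$ be $n$-adjoint for $H$, and put $m=n+2$. The function $u=(f\vartheta+\delta f)/f^2$ has weight $\le2$ for $\zeta$. By Lemma 2.1, applied on a resolution of $P$, there is an $m$-adjoint form $\Phi\,du\wedge s$ with $\Phi(c)=\phi$, where $c$ is general.

Over $Z_{\rm reg}$, the form $du\wedge s=d\vartheta\wedge(s/f)$ has divisor $-2D_\infty$. So the poles of $\Phi$ there are bounded by $mQ+(m-2)D_\infty$. Thus $\Phi\in\mathcal A_m$, with degree at most $m-2$. This proves (A1). By (5.4), it also shows that
$$\phi\in A_m+\mathbb C\big[\,v^i(g):\ i\ge0,\ g\in A_{m-1}\cup\{t\}\,\big]. \tag{5.5}$$

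**Condition (A2).** Let $L$ be the algebraic closure of $L_9$ in $L_{11}$. Since $v(A_9)\subset A_{11}$, differentiating minimal polynomials gives $v(L)\subset L_{11}$. If $L_9$ has transcendence degree three, then $L=L_{11}$. Otherwise $L=B\cap L_{11}$, and $t''\in A_8\subset B$ gives $v(B)\subset B$. In both cases $v(L)\subset L$.

By (5.5) with $m=10$, every $8$-adjoint form lies in $sL_{11}$. So Lemma 3.3 applies and gives $\iota$.

Suppose there were a nonzero $\iota$-invariant holomorphic two-form. Its vector field would be anti-invariant, since $\iota^*s=-s$. Lemma 5.2, applied to that form, would give a function in $A_4$ whose derivative is a nonzero anti-invariant element of $A_6$. This is impossible, as $A_6\subset L_{11}$.

Hence $\iota^*\alpha=-\alpha$. So $v$ commutes with $\iota$, and $v(L_{11})\subset L_{11}$. Now (5.5) with $m=11$ proves (A2). ∎

Since $\iota^*\alpha=-\alpha$, **no visible divisor is fixed pointwise by $\iota$.**

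## 6. The case $h^{2,0}>0$

We apply Section 3 to $(H,2)$ and the functions $t,r$. By (3.2), $H\cdot\Gamma\le1$. Let $d$ be the degree of $z$ in $y$. Then $2d\le5H\cdot\Gamma$, so $d\in\{0,1,2\}$. We exclude each value.

### 6.1. If $d=1$, then $A^+=\mathbb C[t,r,z]$

By Lemma 3.4, $A^+\subset\mathcal O[z]$. Every element of $\mathcal O$ lies in $A^+$ after multiplication by a nonzero polynomial in $t$. Therefore $v(\mathcal O)\subset\mathcal O[z]$.

Suppose $B\ne\mathbb C(t,r)$. Since $\mathbb C(t)$ is algebraically closed in $B$ and the affine line is geometrically simply connected, $\mathcal O$ is ramified over $\mathbb C(t)[r]$. So some irreducible $G\in\mathbb C(t)[r]$ lies in $\mathfrak p^2$ for a prime $\mathfrak p\subset\mathcal O$. Then $v(G)\in\mathfrak p\mathcal O[z]$. But
$$v(G)=G_t\,r+G_r\,(z-6t^2),\qquad G_r\notin\mathfrak p.$$
This contradiction shows that $A^+\subset\mathbb C(t)[r,z]$.

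Suppose an element of $A^+$ has a pole along the plane $t=t_0$. Consider the nonzero anti-invariant function
$$w_1=\frac{J}{t-t_0}=\frac{d\log(t-t_0)\wedge dr\wedge dz}{s}.$$
It is regular on $U$ by (L2). Along an invisible component of $\operatorname{div}_Z(s)$, Lemma 5.2(a) and (L1) bound its pole order by $7\ell+\ell+1$. Along a visible component, Lemma 5.2(b) bounds it by $10\ell+5-2(\ell+1)=8\ell+3$. Both bounds are at most $11\ell$. So $w_1\in A_{11}$, a contradiction.

Hence $A^+=\mathbb C[t,r,z]$. In this case we take $y=z$.

### 6.2. If $d=2$, then $A^+=\mathbb C[t,r,y]$ with $z=y^2+z_0(t,r)$

Here $H\cdot\Gamma\ge4/5$. If $B\ne\mathbb C(t,r)$, then Lemma 3.1 with $(a,b)=(3,2)$ gives $H\cdot\Gamma\le1/2$. So $B=\mathbb C(t,r)$. After an affine change of $y$ over $B$,
$$z=py^2+z_0,\qquad z_0\in B,\quad p\in\mathbb C[t,r]\text{ squarefree}.$$
Modulo differentials from $B$, we have $dy=y\,d\log y=dz/(2py)$. So for $g_1,g_2\in B$, (L1) gives
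$$a_E(d\log g_1\wedge d\log g_2\wedge dy)\ge\max\big\{\operatorname{ord}_Ey,\ \operatorname{ord}_E(z/p)-\operatorname{ord}_Ey\big\}\ge\tfrac12\operatorname{ord}_E(z/p). \tag{6.1}$$
The same estimate holds on $F$ for $d\log g_1\wedge dy$.

Suppose $p$ depends on $r$. On $F$ it is a nonconstant squarefree polynomial in $r$. We claim that $dr\wedge dy$ is $6$-adjoint. There are three cases for a divisor $E$ over $F$.

- If $r$ has a pole at $E$, then $h_E>0$ and $\operatorname{ord}_Ep\le\operatorname{ord}_Er$. So $a_E\ge\frac12(\operatorname{ord}_Er+\operatorname{ord}_Ez)\ge-\frac92h_E$.
- If $p$ vanishes at $E$, then $\operatorname{ord}_Ep=\operatorname{ord}_E(r-r_0)$ for a root $r_0$ of $p$. So $a_E\ge\frac12(\operatorname{ord}_Ep+\operatorname{ord}_Ez)>-\frac52h_E$.
- If $p$ is a unit at $E$, then $a_E\ge-\frac52h_E$. If moreover $h_E=0$, the form is regular at $E$. This is clear when $y$ is regular, and otherwise it follows from $dr\wedge dy=dr\wedge dz/(2py)$.

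This proves the claim, which contradicts (∗).

Suppose next that $p\in\mathbb C[t]$ is nonconstant. The same three cases, with $t$ in place of $r$, apply to $dt\wedge dr\wedge dy$ on $X$. The factor $dr$ costs at most $4h_E$, so the worst bound is $a_E\ge-(\frac32+\frac52+4)h_E=-8h_E$. The form is $9$-adjoint, again contrary to (∗). So we may take $p=1$.

Now suppose an element of $A^+\subset B[y]$ has a pole along an irreducible surface $G(t,r)=0$ in $\mathbb A^3_{t,r,y}$. If $G$ depends on $r$, consider $d\log(r-r_0)\wedge dy$ on $F$, where $r_0$ is a root of $G|_F$. If $G=t-t_0$, consider $d\log(t-t_0)\wedge dr\wedge dy$ on $X$. By (6.1), these forms satisfy $a_E\ge-\frac52h_E$ and $a_E\ge-\frac{13}2h_E$ respectively. When $h_E=0$ we have $a_E>0$, by (L2) if $y$ is regular at $E$ and by (6.1) otherwise. This contradicts (∗).

Thus $A^+\subset\mathbb C[t,r,y]$. In particular $z_0$ is a polynomial. So $y$ is integral over $A$, and $A^+=\mathbb C[t,r,y]$.

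### 6.3. The cases $d=1,2$ are impossible

Let $w=(dt\wedge dr\wedge dy)/s$. By Lemma 3.5, $w\in A$, and its zeros in $U$ are fixed by $\iota$, hence invisible. By Lemma 5.1, $w$ has no pole along a visible component of $Q$.

Along an invisible component $E$ of $\operatorname{div}_Z(s)$, of multiplicity $\ell$, the functions $t,r,z$ have pole orders at most $2\ell,3\ell,4\ell$. By (L1) or (6.1), $a_E(ws)\ge-9\ell$. So $w$ has pole order at most $10\ell+1\le11\ell$ along $E$.

Therefore $w\in A_{11}$. Since $w$ is anti-invariant, this is a contradiction.

### 6.4. The case $d=0$ is impossible

Now $t''\in B$. We have $[B:\mathbb C(t,r)]\le2$, since otherwise Lemma 3.1 would apply with $(a,b)=(3,4/3)$ and $c=19/3$. So there is a nonzero polynomial relation
$$R(t,t',t'')=0\quad\text{of degree at most two in }t''. \tag{6.2}$$
This relation improves the weights.

**Lemma 6.1.** *For every $i\ge0$, the function $t^{(i)}$ has weight $\le i+2$.*

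*Proof.* Fix $E$ and a chart containing its centre. Embed $O$ in a complete discrete valuation ring $\mathfrak o$ extending $\operatorname{ord}_E$, with algebraically closed residue field $k$. Taylor expansion
$$g\mapsto g(\tau)=\sum_j\delta^j(g)\,\tau^j/j!$$
embeds $O$ in $\mathfrak o[[\tau]]$ and turns $\delta$ into $\partial_\tau$. Apply Weierstrass preparation to $f(\tau)$. After a finite extension of $\mathfrak o$, we obtain
$$\lambda(\tau)\in\sum_j\frac{m_j}{\tau-\tau_j}+\mathfrak o[[\tau]],$$
where the $\tau_j$ are the distinct zeros of $f(\tau)$ in the maximal ideal, with multiplicities $m_j$.

If there is at most one such zero, then
$$\operatorname{ord}_E\delta^j\lambda\ge-(j+1)\max(0,-\operatorname{ord}_E\lambda)\qquad(j\ge0).$$
By (5.3), this gives $\operatorname{ord}_Et^{(i)}\ge-(i+2)h_E$, as required. It remains to rule out two or more zeros.

*Rescaling.* Suppose there are at least two. Choose a nonzero difference $\eta=\tau_2-\tau_1$ of minimal order. Substitute $\tau=\tau_1+\eta x$, and reduce with respect to the Gauss valuation in $x$. For a suitable $f_0\in\mathfrak o$, the series $f/f_0$ reduces to a polynomial $p\in k[x]$ with $n\ge2$ distinct roots. Put
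$$\mu=p_x/p,\qquad S=\mu_x-\tfrac12\mu^2.$$
By (5.2), $(\eta f_0)^{i+2}t^{(i)}$ reduces to
$$t_i=(p^{-1}\partial_x)^i(S/p^2).$$
The function $S$ has double poles at the $n$ roots of $p$ and a double zero at infinity. So it has $2n-2>0$ finite zeros, counted with multiplicity. Put
$$I_1=t_1^2/t_0^3,\qquad I_2=t_2/t_0^2.$$
At a zero $x_0$ of $S$ of order $j$, the function $I_1$ has a pole of order $j+2\ge3$. In particular $I_1$ is nonconstant.

Give $t,t',t''$ degrees $2,3,4$. Since $\eta f_0$ has positive order, the top homogeneous part of (6.2) vanishes on $(t_0,t_1,t_2)$. Hence $[k(I_1,I_2):k(I_1)]\le2$.

*A symmetry at $x_0$.* It follows that $k(x)$ is ramified over $k(I_1,I_2)$ at $x_0$. So there is a nontrivial automorphism $\theta$ of $k[[x-x_0]]$, of finite order, fixing $I_1$ and $I_2$. We have the identities
$$dI_1=(2I_2-3I_1)\,d\log t_0,\qquad S\,dx^2=t_0\,(p\,dx)^2=(d\log t_0)^2/I_1.$$
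They show that $\theta$ fixes $d\log t_0$ and $S\,dx^2$, and multiplies $p\,dx$ by a constant.

Now $S$ is the Schwarzian derivative of $\int p\,dx$. By the chain rule, $\theta$ has zero Schwarzian, so it is a Möbius transformation. It fixes $\infty$, the only pole of $p\,dx$. Thus $\theta$ is a nontrivial rotation about $x_0$ that preserves $p$ up to a scalar.

Therefore $x_0$ is the barycentre of the roots of $p$, and $\mu(x_0)=0$. So $S$ has only one finite zero, of order $2n-2$. But $\mu$ has only $n-1$ finite zeros, which gives $\operatorname{ord}_{x_0}S=\operatorname{ord}_{x_0}\mu-1\le n-2$. This contradiction proves the lemma. ∎

**A differential equation for $t$.** By Lemma 6.1, $2H\succeq F$ and $3H|_F\succeq[B:\mathbb C(t,r)]\,\Gamma$. Lemma 3.1 then gives $B=\mathbb C(t,r)$.

Let $\Lambda$ be the span of $1,t,t^2,t',t''$. All its elements have weight $\le4$. If $\dim\Lambda|_F\ge3$, then $4H|_F\succeq2\Gamma$, and Lemma 3.1 applies with $(a,b)=(2,2)$ and $c=6$. If the kernel of $\Lambda\to\Lambda|_F$ has dimension at least three, then Corollary 3.2 gives $4H\succeq3F$, and Lemma 3.1 applies with $(a,b)=(4/3,3)$ and $c=19/3$. Both are impossible. So $\dim\Lambda\le4$, and
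$$t''=k_0t^2+k_1t+k_2+k_3t',\qquad k_i\in\mathbb C. \tag{6.3}$$
In particular $v$ preserves $\mathbb C[t,r]$.

Fix a visible component $T$ of $Q$. In the coordinates (5.1), put $\tau=\rho^{\ell+1}/(\ell+1)$, so that $v=\partial_\tau$. The Puiseux expansion of $t$ starts with a term $c\tau^{-2}$, and (6.3) gives $k_0c=6$. By (6.3) again, a first nonintegral exponent $j$ would satisfy $j(j-1)=12$, whose roots are integers. Thus
$$\text{every element of }B\text{ is a Laurent series in }\tau\text{ along }T. \tag{6.4}$$
We shall prove the same for $y$, after an affine change over $B$.

**A first integral.** A general fibre of $(t,r):U\to\mathbb A^2$ is smooth and avoids the singular locus of $U$. So $s/(dt\wedge dr)$ vanishes on $\Gamma$ only where $y=\infty$. Hence
$$s=\frac{dt\wedge dr\wedge dy}{w},\qquad w^2\in B[y]\text{ squarefree of degree }N\ge5.$$
Also $v(y)\in B[y]$, because a nonzero multiple of $y$ by a polynomial in $t,r$ lies in $A^+$. Put $\beta=v\lrcorner(dt\wedge dr)$. Then
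$$\alpha=\big(\beta\wedge dy+v(y)\,dt\wedge dr\big)/w.$$

Let $E_\infty$ be a pole of $y$ whose valuation is trivial on $B$. Its centre lies in $\operatorname{Supp}Q$ and $t$ has no pole along it, so it is invisible by Lemma 5.2(b). The form $dy/w$ vanishes along $E_\infty$. So $v(y)/w$ vanishes there too, and $e=\deg_yv(y)$ satisfies $e<N/2$.

The equation $d\alpha=0$ reads
$$v(w^2)=2\big(k_3+\partial_yv(y)\big)\,w^2.$$
If $e\ge2$, comparison of leading coefficients gives $N=2e$, which is impossible. So $e\le1$ and $v(w^2)\in Bw^2$.

Translate $y$ so that $w^2$ has no term of degree $N-1$. The coefficient of $y^{N-1}$ in $v(w^2)$ then shows that $v(y)\in By$. Hence all nonzero terms of $w^2$ have the same logarithmic derivative under $v$. There are at least two such terms, and their ratio is a function
$$g=y^j/b,\qquad j>0,\quad b\in B^*,\qquad v(g)=0.$$

**Normalizing $y$.** Let $G\in\mathbb C[t,r]$ be irreducible with $G\nmid v(G)$. We claim that $j$ divides $\operatorname{ord}_Gb$.

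Choose a divisor $E$ over $X$ dominating the surface $G=0$ in $\mathbb A^3_{t,r,g}$. The form $\beta\wedge dg$ is regular at $E$, and it restricts nontrivially to $E$ because $G\nmid v(G)$. Its kernel is spanned by $v$, so the foliation defined by $v$ is transverse to $E$. The closed form $\alpha$ is constant along the leaves, so $\alpha|_E\neq0$.

Thus $E$ is visible. Since $t$ is regular at $E$, it is a prime divisor of $U$. There $v$ is regular and $v(G)$ is a unit, so $\operatorname{ord}_EG=1$. Hence $\operatorname{ord}_Gb=\operatorname{ord}_Eb=j\operatorname{ord}_Ey$, as claimed.

After multiplying $y$ by an element of $B^*$ and adjusting $b$, we may therefore assume that every irreducible factor $G$ of the numerator or denominator of $b$ divides $v(G)$. Then $b'/b\in A$, so $b$ has no visible zero or pole in $U$. By Lemma 5.1, $\operatorname{ord}_Tb=0$.

**Conclusion.** Along $T$, the function $g$ is independent of $\rho$. By (6.4), $b$ is a power series in $\tau$ with nonzero constant term. Since $y^j=gb$, the function $y$ is also a power series in $\tau$.

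It follows that $\operatorname{ord}_T$ takes values in $(\ell+1)\mathbb Z$ on $L_{11}=B(y)$. So $T$ is ramified over $X/\iota$, and $\iota$ fixes $T$ pointwise. This is impossible, because $T$ is visible.

All three values of $d$ are excluded. Hence $h^{2,0}=0$ whenever $\varphi_{11}$ is not birational, and Section 4 proves Theorem 1.1. ∎
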